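\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Minimal Non-divergent Representation of a Non-Hermitian Operator\\
near an Arbitrary Exceptional Point\\
with Application to a Pair of Particles in a Quantum Lorentz Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a non-divergent representation of a non-Hermitian matrix near an exceptional point (EP) with any number of Jordan blocks of any sizes, and we prove that it is the simplest possible.
The representation is triangular, carries the eigenvalues on its diagonal, and has an explicit sparse pattern.
If $w_k$ blocks have size at least $k$, it needs at most
$w_1(w_1-1)/2+\sum_k w_kw_{k+1}$ off-diagonal elements.
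No representation with fewer elements, triangular or not, stays non-divergent around the EP.
The number of parameters is also minimal, and it is smaller than in Arnold's miniversal deformation whenever two blocks have equal size.
For one block we recover the bidiagonal form of Hashimoto, Kanki, Hayakawa and Petrosky.
For several blocks every bidiagonal form diverges, apart from the $2\times2$ diabolic point.
We exhibit this divergence, with its exact rate, for two test particles in a one-dimensional quantum Lorentz gas.
\end{abstract}

\section{Introduction}

Non-Hermitian operators generate the time evolution of open systems, whether these are described by an effective Hamiltonian or by a collision operator.
At an exceptional point (EP) such an operator has too few eigenstates to form a basis \cite{Kato}.
The terms of the eigenstate expansion then diverge as the EP is approached, although their sum is finite.

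Hashimoto, Kanki, Hayakawa and Petrosky \cite{HKHP} removed this divergence by extending the Jordan chain away from the EP.
In their basis the operator is bidiagonal, with the eigenvalues on the diagonal and ones above it.
They worked out the coalescence of two states and outlined that of $N$ states into one Jordan block.
Kanki et al.\ \cite{Kanki} carried the two-state construction over to Hamiltonians with a continuous spectrum.

An EP can also consist of several Jordan blocks with a common eigenvalue \cite{Bid,Starkov}.
This needs no extra tuning at the level of the Liouvillian: an EP of order $N$ of an effective Hamiltonian gives blocks of sizes $2N-1,2N-3,\dots,1$ in the Liouvillian without quantum jumps \cite{Shiralieva}.
Bid and Schomerus \cite{Bid} obtained an expansion of the Green's function that is uniform across all such degeneracies, but it does not provide a basis.
Two classical representations do.
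The Schur form displays the eigenvalues, but it has $n(n-1)/2$ off-diagonal elements whatever the EP is.
Arnold's miniversal deformation \cite{Arnold} has the fewest parameters among forms reached by a holomorphic change of basis, but it does not display the eigenvalues.
The latter is also true of its sparse and block triangular versions \cite{GS,KS}.
Moreover, Arnold's minimality does not apply to bases such as that of \cite{HKHP}, which depend on the branches of the eigenvalues.

In this paper we determine, for every Jordan structure, how simple a non-divergent representation can be.
Let $w_k$ be the number of blocks of size at least $k$.
We show that the least possible numbers of parameters and of off-diagonal elements are, respectively,
\begin{equation}
\nu=\frac{w_1(w_1+1)}{2}+\sum_{k\ge1}w_kw_{k+1},\qquad
\gamma=\frac{w_1(w_1-1)}{2}+\sum_{k\ge1}w_kw_{k+1}.
\label{eq:main}
\end{equation}
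Both are attained by one explicit triangular representation that extends the one of \cite{HKHP}.
The lower bounds assume only that the basis is bounded.

We use three known ideas.
The first is Arnold's transversality argument, which has also been applied to matrices with an invariant subspace \cite{CFP}.
The second is the degeneration of an invariant flag to a coordinate flag, familiar from the study of Springer fibers \cite{Spaltenstein,Fresse}.
The third is that the dimension of an algebraic set bounds the number of independent orders of magnitude on it \cite{Bergman}.

The paper is arranged as follows.
In section 2 we collect the properties of an EP with several blocks.
In section 3 we introduce shuffled Jordan forms at the EP.
In section 4 we extend them to a neighborhood of the EP.
In section 5 we prove that the result is minimal.
In section 6 we treat the Lorentz gas, and in section 7 we give a summary.
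In appendix A we generalize the count of parameters to operators with a symmetry.
In appendix B we show that any sparser representation diverges at least as a power of the distance to the EP along some analytic path.

\section{General Properties of an Exceptional Point with Several Jordan Blocks}

Let $M_0$ be a complex $n\times n$ matrix, and write $\kappa(S)=\|S\|\,\|S^{-1}\|$ with the spectral norm.
We say that a class of matrices gives a \emph{non-divergent representation} near $M_0$ if there is a constant $K$ such that every $M$ in some neighborhood of $M_0$ has an $S$ with
\begin{equation}
\kappa(S)\le K,\qquad S^{-1}MS\ \text{in the class}.
\end{equation}
The columns ${\bf u}_j$ of $S$ and the rows $\tilde{\bf u}_i^\dagger$ of $S^{-1}$ are bi-orthonormal and bi-complete.
After multiplying $S$ by a scalar, the condition says that all of them stay bounded.
A nonzero off-diagonal element of $S^{-1}MS$ will be called a \emph{coupling}.

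Distinct eigenvalues of $M_0$ can be treated separately.
Indeed, let $P_b(M)$ be the spectral projection onto the eigenvalues of $M$ near the $b$-th eigenvalue of $M_0$.
The matrix $\sum_bP_b(M)P_b(M_0)$ is holomorphic in $M$, equals $I$ at $M_0$, and block diagonalizes $M$.
Until section 5 we therefore take a single eigenvalue, shift it to zero, and work in a Jordan basis.
Then $M_0=N$, where
\begin{equation}
N{\bf e}_{\alpha,k}={\bf e}_{\alpha,k-1},\qquad {\bf e}_{\alpha,0}=0,\qquad
1\le\alpha\le r,\quad 1\le k\le\lambda_\alpha .
\end{equation}
The chains have lengths $\lambda_1\ge\dots\ge\lambda_r$, so that $r=w_1$ and $\gamma=\nu-r$.
We write $E_{ij}$ for the matrix units.

The matrices commuting with $N$ have the basis \cite{Gantmacher}
\begin{equation}
C^m_{\alpha\beta}=\sum_{l=m+1}^{\lambda_\beta}E_{(\alpha,l-m),(\beta,l)},\qquad
\max(0,\lambda_\beta-\lambda_\alpha)\le m<\lambda_\beta .
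\label{eq:comm}
\end{equation}
Their number is $\sum_{\alpha,\beta}\min(\lambda_\alpha,\lambda_\beta)=\sum_kw_k^2$, which is the number of parameters in Arnold's form.
There are $m_k=w_k-w_{k+1}$ blocks of size $k$.
Using $\sum_km_k=w_1$ and $\sum_km_k^2=2\sum_kw_k^2-w_1^2-2\sum_kw_kw_{k+1}$, we find
\begin{equation}
\nu=\sum_kw_k^2-\sum_k\frac{m_k(m_k-1)}{2}.
\label{eq:nu}
\end{equation}
Thus $\nu$ is Arnold's number minus the number of pairs of equal blocks.

We need Arnold's argument in a triangular version.
Let $\bb$ be the space of upper triangular matrices, let $J\in\bb$, and let $Z$ be the space of matrices in $\bb$ that commute with $J$.
Choose complements
\begin{equation}
\bb=Z\oplus Y=[J,\bb]\oplus W .
\label{eq:compl}
\end{equation}
The map $y\mapsto[J,y]$ is a bijection from $Y$ to $[J,\bb]$, so $\dim W=\dim Z$.
Consider
\begin{equation}
\Phi(y,X)=(I+y)(J+X)(I+y)^{-1},\qquad y\in Y,\quad X\in W .
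\label{eq:Phi}
\end{equation}
Its derivative at the origin is $(y,X)\mapsto[y,J]+X$, which is a bijection onto $\bb$.
Hence $\Phi$ maps a neighborhood of the origin biholomorphically onto a neighborhood of $J$ in $\bb$.

\section{Shuffled Jordan Block Representation at the EP}

A \emph{shuffle} is a total order $\prec$ of the labels $(\alpha,k)$ in which $(\alpha,k)\prec(\alpha,k+1)$.
When the basis is listed in this order, $N$ becomes an upper triangular matrix $N_\prec$.
The \emph{Weyr shuffle} orders the labels first by $k$ and then by $\alpha$.

\subsection{Approach to a shuffled Jordan form}

Let $T=Q^{-1}NQ$ be upper triangular.
We show that there are a shuffle and invertible upper triangular matrices $B(\tau)$ such that
\begin{equation}
B(\tau)^{-1}\,T\,B(\tau)\to N_\prec\qquad(\tau\to\infty).
\label{eq:approach}
\end{equation}

The span $F_j$ of the first $j$ columns of $Q$ is invariant under $N$.
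Define the \emph{leading label} of a nonzero vector by taking the largest $\alpha$ in which it has a component, and then the largest $k$ within that chain.
We construct ${\bf v}_1,\dots,{\bf v}_n$ in turn.
From the $j$-th column of $Q$ we subtract multiples of ${\bf v}_1,\dots,{\bf v}_{j-1}$ so as to remove its components at their leading labels $\ell_1,\dots,\ell_{j-1}$.
The result has a new leading label $\ell_j=(\alpha_j,k_j)$, and we normalize that component to one.
This gives $V=({\bf v}_1,\dots,{\bf v}_n)=QB_0$ with $B_0$ upper triangular.

Since the $\ell_i$ are distinct, the leading label of any nonzero vector in $F_j$ is one of $\ell_1,\dots,\ell_j$.
If $k_j>1$, the vector $N{\bf v}_j\in F_j$ has leading label $(\alpha_j,k_j-1)$, which therefore comes before $\ell_j$.
Thus $\ell_1\prec\dots\prec\ell_n$ is a shuffle, and we list the basis in this order.
All lower labels of the chain $\alpha_j$ have been removed from ${\bf v}_j$.
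Hence ${\bf v}_j$ is ${\bf e}_{\ell_j}$ plus components in chains $\alpha<\alpha_j$.

Let $D(\tau)$ multiply the chain $\alpha$ by $\tau^\alpha$, and let $\Lambda(\tau)=\diag(\tau^{-\alpha_j})$.
Then $V(\tau)=D(\tau)V\Lambda(\tau)\to I$.
Since $D(\tau)$ commutes with $N$, the choice $B(\tau)=B_0\Lambda(\tau)$ gives $B(\tau)^{-1}TB(\tau)=V(\tau)^{-1}N_\prec V(\tau)$.
This proves (\ref{eq:approach}).

\subsection{Free positions}

Fix a shuffle.
We call a position $(i,j)$ with $i=(\alpha,k)\preceq j=(\beta,l)$ \emph{free} if
\begin{itemize}
\item[(F1)] $i$ is the last label of the chain $\alpha$ that does not come after $j$, and
\item[(F2)] either $l\le k$, or $(\alpha,h)\succ(\beta,h+l-k-1)$ for some $h$ with $1\le h\le k$.
\end{itemize}
Every diagonal position is free, and the positions of the ones in $N_\prec$ are not.
By (F1), each column has at most $r-1$ free positions off the diagonal.

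We show that the matrix units at the free positions span a complement $W$ of $[N_\prec,\bb]$ in $\bb$.
For fixed $\alpha,\beta$ put $E(k,l)=E_{(\alpha,k),(\beta,l)}$, with $E(0,l)=E(k,\lambda_\beta+1)=0$.
We have $[N,E(k,l)]=E(k-1,l)-E(k,l+1)$.
The quotient $\bb/[N_\prec,\bb]$ is therefore defined by the relations
\begin{equation}
R(k,l):\quad E(k-1,l)\equiv E(k,l+1),\qquad\text{one for each }(\alpha,k)\preceq(\beta,l).
\end{equation}
A nontrivial relation either links two neighbors on a diagonal of the $(\alpha,\beta)$ block or sets a position to zero.
The positions thus fall into runs of linked neighbors.
A basis of the quotient consists of one position from each run that is not set to zero at either end.

The position $(k,l)$ is the lower end of its run, and is not set to zero there, exactly when $R(k+1,l)$ is absent.
This is (F1).
The run is set to zero at its upper end exactly when all of $R(k,l-1),R(k-1,l-2),\dots,R(1,l-k)$ are present.
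This is the negation of (F2), and the claim follows.

The number of free positions is therefore $\dim W=\dim Z$.
The matrices (\ref{eq:comm}) have disjoint supports, so $Z$ is spanned by those among them that are upper triangular in the given shuffle.
If $\alpha\ne\beta$ and $\lambda_\alpha=\lambda_\beta$, then $C^0_{\alpha\beta}$ and $C^0_{\beta\alpha}$ are transposes of each other, and at most one is upper triangular.
In the Weyr shuffle exactly one of each such pair is upper triangular, and so are all the other matrices (\ref{eq:comm}).
By (\ref{eq:nu}),
\begin{equation}
\#\{\text{free positions}\}=\dim Z\le\nu,\qquad\text{with equality for the Weyr shuffle}.
\label{eq:count}
\end{equation}

\section{The Extended Pseudo-eigenstate Representation}

\subsection{Construction}

We can now leave the EP.

\medskip\noindent
{\bf Result I.}
\emph{There are a constant $K$ and a neighborhood of $N$ with the following property.
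For every $M$ in the neighborhood, and every enumeration $z_1,\dots,z_n$ of its eigenvalues with multiplicity, there are a shuffle and a matrix $S$ with $\kappa(S)\le K$ such that}
\begin{equation}
S^{-1}MS=G\equiv\diag(z_1,\dots,z_n)+N_\prec+\sum_{(i,j)\ {\rm free},\ i\ne j}x_{ij}E_{ij}.
\label{eq:form}
\end{equation}
\emph{This form has at most $\nu$ parameters, eigenvalues included, and at most $\gamma$ couplings.}
\medskip

Suppose that the first statement is false.
Then there are $M_m\to N$, with enumerated eigenvalues, such that (\ref{eq:form}) cannot be reached with $\kappa(S)\le m$.
Take Schur forms $T_m=Q_m^\dagger M_mQ_m$ with the prescribed diagonals.
Along a subsequence the unitary matrices $Q_m$ converge to some $Q$, and $T_m\to T=Q^\dagger NQ$.

Apply (\ref{eq:approach}) to $T$, and use (\ref{eq:Phi}) with $J=N_\prec$ and the complement $W$ of subsection 3.2.
Fix $\tau$ so large that, with $B=B(\tau)$, the matrix $B^{-1}TB$ lies in the open neighborhood covered by $\Phi$.
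For large $m$ we then have $B^{-1}T_mB=\Phi(y_m,X_m)$, where $y_m$ is small and converges.
The matrices
\begin{equation}
S_m=Q_mB\,(I+y_m)
\label{eq:S}
\end{equation}
have bounded condition numbers and bring $M_m$ to $N_\prec+X_m$.
Triangular transformations preserve the diagonal, so this is (\ref{eq:form}), and we have a contradiction.
The counts follow from (\ref{eq:count}): there are at most $\nu-n$ elements $x_{ij}$, and $N_\prec$ has $n-r$ ones.

The columns of $S$ are the extended pseudo-eigenstates.
They obey the extended Jordan chain relation
\begin{equation}
[M-z_jI]\,{\bf u}_j={\bf u}_{j^-}+\sum_{i\,:\,(i,j)\ {\rm free},\ i\ne j}x_{ij}{\bf u}_i ,
\label{eq:chain}
\end{equation}
where $j^-$ is the predecessor of $j$ in its chain, and ${\bf u}_{j^-}=0$ if there is none.
For $r=1$ the sum is empty, and (\ref{eq:chain}) is the relation of \cite{HKHP} for an EP of any order.

As examples, the Weyr shuffles for the block sizes $(3,1)$ and $(2,2)$ give
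\begin{equation}
\begin{pmatrix}z_1&x_{12}&1&0\\0&z_2&x_{23}&0\\0&0&z_3&1\\0&0&0&z_4\end{pmatrix},\qquad
\begin{pmatrix}z_1&x_{12}&1&0\\0&z_2&x_{23}&1\\0&0&z_3&x_{34}\\0&0&0&z_4\end{pmatrix}.
\label{eq:examples}
\end{equation}
For $r$ blocks of equal size, the Weyr shuffle gives a band matrix with $r-1$ free superdiagonals followed by a superdiagonal of ones.

\subsection{Continuity through the EP}

Let $M(\eps)$ be holomorphic near $\eps=0$, with $M(0)=N$.
Its eigenvalues are holomorphic in $\zeta=\eps^{1/q}$ for some integer $q$ \cite[Ch.~II]{Kato}.
Linear algebra over the field of meromorphic germs in $\zeta$ gives an eigenvector for $z_1$.
After multiplication by a power of $\zeta$ it is holomorphic and nonzero at $\zeta=0$.
We complete it to a basis by constant vectors and repeat on the quotient.
This yields a holomorphic $Q(\zeta)$, invertible at $\zeta=0$, that makes $M$ triangular.

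Using $Q(\zeta)$ in (\ref{eq:S}), we see that one shuffle serves the whole path near the EP, and that $S$, $S^{-1}$ and $G$ are holomorphic in $\zeta$.
The representation thus passes continuously through the EP, as in \cite{HKHP}.
The $x_{ij}$ need not vanish there.

For $r\ge2$ the basis has to depend on the path.
To see this, place the chains one after another, starting with any chain $\alpha$, and join consecutive chains by an element $\eps$.
The result is a single Jordan block whose only eigenvector is ${\bf e}_{\alpha,1}$.
The first vector of any triangular representation must be proportional to it, and $\alpha$ was arbitrary.
A related instability is known for the Schur form \cite{MNO}.

\subsection{Time evolution}

The expansion of $(z-G)^{-1}$ in powers of the off-diagonal part of $G$ terminates.
Integrating it against $f(z)=e^{-izt}$ gives the known formula \cite{Opitz,Davis}
\begin{equation}
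\tilde{\bf u}_i^\dagger\,e^{-iMt}\,{\bf u}_j
=\sum_{i=j_0\prec\dots\prec j_m=j}G_{j_0j_1}\cdots G_{j_{m-1}j_m}\,f[z_{j_0},\dots,z_{j_m}],
\label{eq:time}
\end{equation}
where the brackets denote divided differences.
For $t\ge0$ the Hermite--Genocchi formula bounds such a divided difference by $(t^m/m!)\exp(t\max_j{\rm Im}\,z_j)$.
Hence every term of (\ref{eq:time}) stays finite at the EP.
Only paths along the couplings contribute.

\section{Minimality of the Representation}

In this section $M_0$ may have several eigenvalues, and $\nu$, $\gamma$, $r$ denote the sums over them.
By section 2, Result I gives a non-divergent representation with these totals.

We count parameters by the dimension of an algebraic set $\Sigma$, that is, a set of matrices defined by polynomial equations.
This covers any finite list of patterns, and any family whose elements are rational functions of its parameters.

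\medskip\noindent
{\bf Result II.}
\emph{Let $M_0$ be any complex square matrix.}
\begin{itemize}
\item[(a)] \emph{If an algebraic set $\Sigma$ gives a non-divergent representation near $M_0$, then $\dim\Sigma\ge\nu$.}
\item[(b)] \emph{The matrices with fewer than $\gamma$ couplings do not give a non-divergent representation near $M_0$.}
\end{itemize}

The derivation uses a family of matrices that contains $\nu$ independent orders of magnitude.
We show that a bounded change of basis cannot erase any of them.

\subsection{A family with $\nu$ independent scales}

We may replace $M_0$ by its Jordan form $J$, with the Weyr shuffle for each eigenvalue.
Matrices commuting with $J$ do not mix different eigenvalues, so (\ref{eq:count}) gives $\dim Z=\nu$.

Here we choose the complement $W$ in a different way.
List the matrix units $E_{ij}\in\bb$ in order of nondecreasing $j-i$.
Keep a unit if it is not in the span of $[J,\bb]$ and the later units.
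The kept units $X_1,\dots,X_\nu$, in the same order, span a complement $W$.
Every discarded unit is congruent modulo $[J,\bb]$ to a combination of later kept units.
We write $X(x)=\sum_px_pX_p$, and define the linear map $\pi:\bb\to\mathbb C^\nu$ by $\pi(X(x))=x$ and $\pi([J,\bb])=0$.

For an invertible $h\in\bb$, the matrix $h^{-1}E_{ij}h$ is a multiple of $E_{ij}$ plus units farther from the diagonal.
Therefore
\begin{equation}
\pi_p(h^{-1}X_qh)=0\qquad\text{for }p<q .
\label{eq:triang}
\end{equation}
Choose exponents $2>\theta_1>\dots>\theta_\nu>1$ that are linearly independent over the rationals, and put
\begin{equation}
T(\eps)=J+X(x),\qquad x_p=\eps^{\theta_p},\qquad \eps>0 .
\label{eq:test}
\end{equation}
The matrices in $[J,\bb]$ have zero diagonal, so all the $E_{ii}$ are kept.
Hence $T(\eps)$ has $n$ distinct eigenvalues for small $\eps$.

Suppose that, along a sequence $\eps\to0$, the matrices $A=S^{-1}T(\eps)S$ lie in $\Sigma$ and $\kappa(S)$ is bounded.
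We will deduce $\dim\Sigma\ge\nu$, which proves (a).
All limits below are taken along this sequence or a subsequence.

\subsection{Persistence of the scales}

After normalizing $\|S\|=1$ we may assume that $S$ converges to an invertible $S_0$.
Replacing $S$ by $SS_0^{-1}$ and $\Sigma$ by $S_0\Sigma S_0^{-1}$, we may assume $S\to I$.
Factor $S=UL$, with $U$ upper triangular and $L$ lower triangular with unit diagonal.
Both factors tend to $I$.
Then $U^{-1}T(\eps)U\in\bb$ tends to $J$, and (\ref{eq:Phi}) gives $y'\to0$ and $x'\to0$ such that
\begin{equation}
A=L^{-1}\,\Phi\bigl(y',X(x')\bigr)\,L .
\label{eq:A}
\end{equation}
The triangular matrix $g=U(I+y')$ tends to $I$ and satisfies $g^{-1}T(\eps)g=J+X(x')$.

By (\ref{eq:compl}) and the inverse function theorem, we can write $g=h(I+y)$ with $h\in Z$, $y\in Y$, $h\to I$ and $y\to0$.
Since $h$ commutes with $J$ and $x=O(\eps)$, we obtain
\begin{equation}
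X(x')=[J,y]+h^{-1}X(x)h+O\bigl(\|y\|^2+\eps\|y\|\bigr).
\label{eq:expand}
\end{equation}
Project this equation onto $[J,\bb]$ along $W$.
The left side disappears, and $y\mapsto[J,y]$ is injective on $Y$, so $y=O(\eps)$.
Applying $\pi$ to (\ref{eq:expand}) now gives
\begin{equation}
x'=\pi\bigl(h^{-1}X(x)h\bigr)+O(\eps^2).
\end{equation}
By (\ref{eq:triang}) and $h\to I$, this means $x'_p=x_p+o(1)\sum_{q\le p}x_q+O(\eps^2)$.
We have $x_q\le x_p$ for $q\le p$, and $\eps^2=o(x_p)$.
Hence
\begin{equation}
x'_p=\eps^{\theta_p}\,(1+o(1)),\qquad p=1,\dots,\nu .
\label{eq:scales}
\end{equation}

\subsection{The number of parameters}

Regard the right side of (\ref{eq:A}) as a map $\Psi(L,y',x')$.
It is a regular map on the algebraic variety of triples with $\det(I+y')\ne0$.
Our triples lie in $\Psi^{-1}(\Sigma)$.
This set has finitely many irreducible components, so we may assume that they all lie in one component $\mathcal C$.

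For small $\eps$ each of our triples is isolated in its fiber $\Psi^{-1}(A)$.
Indeed, for any triple in this fiber $LAL^{-1}$ is upper triangular, so the columns of $L^{-1}$ span a flag invariant under $A$.
There are only $n!$ such flags, because $A$ has distinct eigenvalues.
A lower triangular matrix with unit diagonal is determined by its flag, so only finitely many $L$ occur.
For fixed $L$, the pair $(y',x')$ is locally unique because $\Phi$ is injective near the origin.

By the theorem on the dimension of fibers \cite[Ch.~I, \S6.3]{Shafarevich}, every component of a nonempty fiber of the regular map $\mathcal C\to\Sigma$ has dimension at least $\dim\mathcal C-\dim\Sigma$.
Hence $\dim\mathcal C\le\dim\Sigma$.

If $\dim\mathcal C<\nu$, the functions $x'_1,\dots,x'_\nu$ satisfy a nontrivial polynomial equation on $\mathcal C$.
By (\ref{eq:scales}) and the independence of the $\theta_p$, different monomials in the $x'_p$ are asymptotic to different powers of $\eps$.
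The term with the smallest exponent cannot be canceled, which is a contradiction.
Thus $\dim\Sigma\ge\nu$.

\subsection{The number of couplings}

Suppose now that $A=S^{-1}T(\eps)S$ has fewer than $\gamma$ couplings along a sequence $\eps\to0$, with $\kappa(S)$ bounded.
Along a subsequence the couplings occupy a fixed set of positions, and $A$ converges to a matrix $A_0$ similar to $J$.

Join the indices $i\ne j$ whenever $(A_0)_{ij}$ or $(A_0)_{ji}$ is nonzero.
Each connected component of this graph gives a direct summand of $A_0$, and each summand contains a Jordan block.
Hence there are at most $r$ components, and a spanning forest has at least $n-r$ edges.
For each edge select one nonzero element of $A_0$.

A forest has no cycles.
We can therefore find diagonal matrices $D\to I$ such that the selected elements of $D^{-1}AD$ are exactly those of $A_0$.
The matrices $D^{-1}AD$ then lie in a fixed affine space of dimension at most
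\begin{equation}
n+(\gamma-1)-(n-r)=\nu-1 .
\end{equation}
This contradicts subsections 5.1--5.3 and proves (b).

\subsection{Comparison with the known representations}

For a single eigenvalue we have $\sum_{k\ge2}w_kw_{k+1}\ge\sum_{k\ge3}w_k=n-r-w_2$, and so
\begin{equation}
\gamma-(n-1)\ge\frac{(r-1)(r-2)}{2}+(r-1)w_2 .
\end{equation}
The right side is positive unless $r=1$, or $r=2$ and $w_2=0$.
A bidiagonal matrix has at most $n-1$ couplings.
Therefore \emph{a non-divergent bidiagonal representation exists near $M_0$ if and only if $r=1$ or $n=2$}, even when the superdiagonal is allowed to be arbitrary.

The Schur form has $n(n-1)/2=\sum_kw_k(w_k-1)/2+\sum_{k<l}w_kw_l$ positions for couplings.
This exceeds $\gamma$ as soon as the rank of $N$ is at least two.
By (\ref{eq:nu}), Arnold's number exceeds $\nu$ exactly when two blocks have equal size.
In all other cases Result II shows that it cannot be lowered, even by a discontinuous choice of basis.
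Some values are given below.

\begin{center}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{parameters} & \multicolumn{2}{c}{couplings}\\
block sizes & Arnold & $\nu$ & Schur & $\gamma$\\ \hline
$(n)$ & $n$ & $n$ & $n(n-1)/2$ & $n-1$\\
$(3,1)$ & 6 & 6 & 6 & 4\\
$(2,2)$ & 8 & 7 & 6 & 5\\
$(5,3,1)$ & 19 & 19 & 36 & 16\\
$(3,3,3)$ & 27 & 24 & 36 & 21
\end{tabular}
\end{center}

\section{Application to a Pair of Particles in a One-dimensional Quantum Lorentz Gas}

The family (\ref{eq:test}) was designed for the proof.
We now show that the bidiagonal form also fails in a simple physical model.

\subsection{The collision operator of the pair}

For one test particle in the weakly coupled perfect Lorentz gas, the dimensionless collision operator is \cite{HKHP}
\begin{equation}
\psi^{(a)}=\begin{pmatrix}a&i\\i&-a\end{pmatrix}-iI,
\end{equation}
where $a$ is the scaled wavenumber.
Put $s=(a^2-1)^{1/2}$, $\phi=(a+s,i)^T$ and $\phi'=(1,0)^T$.
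This basis is non-divergent near the EP $a=1$, and in it $\psi^{(a)}+iI=\bigl(\begin{smallmatrix}s&1\\0&-s\end{smallmatrix}\bigr)$.

We take two test particles with equal speeds and uncorrelated collisions.
Their joint distribution evolves with $\psi^{(a_1)}\otimes I+I\otimes\psi^{(a_2)}$, which we write as $M-2iI$.
Let ${\bf e}_1,\dots,{\bf e}_4$ be $\phi\otimes\phi$, $\phi\otimes\phi'$, $\phi'\otimes\phi$, $\phi'\otimes\phi'$.
With $\sigma=s_1+s_2$ and $\delta=s_1-s_2$ we have
\begin{equation}
M=\begin{pmatrix}\sigma&1&1&0\\0&\delta&0&1\\0&0&-\delta&1\\0&0&0&-\sigma\end{pmatrix}.
\end{equation}
At $a_1=a_2=1$ the block sizes are $(3,1)$.
We use the norm in which the ${\bf e}_j$ are orthonormal, which changes $\kappa$ only by a bounded factor.
We put $\rho=\max(|s_1|,|s_2|)$, which is of order $\max_j|a_j-1|^{1/2}$.

\subsection{The extended pseudo-eigenstate representation}

In the basis ${\bf u}_1=2{\bf e}_1$, ${\bf u}_2={\bf e}_2$, ${\bf u}_3={\bf e}_2+{\bf e}_3$, ${\bf u}_4={\bf e}_4$, the operator becomes
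\begin{equation}
G=\begin{pmatrix}\sigma&1/2&1&0\\0&\delta&2\delta&0\\0&0&-\delta&1\\0&0&0&-\sigma\end{pmatrix}.
\end{equation}
This is the first form in (\ref{eq:examples}).
Equation (\ref{eq:time}) gives, for example,
\begin{equation}
\tilde{\bf u}_1^\dagger e^{-iMt}{\bf u}_4=f[\sigma,-\delta,-\sigma]+\delta\,f[\sigma,\delta,-\delta,-\sigma],
\end{equation}
which tends to $-t^2/2$ at the EP.
If a small term of any form is added to $M$, for instance to describe correlated collisions, Result I shows that four couplings still suffice.

\subsection{Divergence of the bidiagonal representation}

Assume that the four eigenvalues are distinct.
We show that the least $\kappa(S)$ for which $S^{-1}MS$ is upper bidiagonal lies between two constant multiples of $1/\rho$ as $\rho\to0$.

For the upper bound, choose the branch of $s_2$ so that $|\delta|\ge|\sigma|$, and hence $|\delta|\ge\rho$.
The basis ${\bf e}_1$, ${\bf e}_1+\delta{\bf e}_2$, ${\bf e}_2+{\bf e}_3$, ${\bf e}_4$ makes $M$ bidiagonal with superdiagonal $(\sigma,2,1)$, and it has $\kappa=O(1/\rho)$.

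For the lower bound, write $S=QUD$, with $Q$ unitary, $U$ upper triangular with unit diagonal, and $D$ diagonal.
Since $U_{ij}=(UD)_{ij}/(UD)_{jj}$, we have $|U_{ij}|\le\kappa\equiv\kappa(S)$.
The matrix $T=Q^\dagger MQ$ is upper triangular, with diagonal elements $z_j=O(\rho)$.

The first and last columns of $Q$ are a right eigenvector and the adjoint of a left eigenvector of $M$.
The right eigenvectors are tensor products of the vectors $(1,0)^T$ and $(1,-2s_j)^T$, and the left ones are tensor products of $(0,1)$ and $(2s_j,1)$.
Up to phases, these two columns are thus ${\bf e}_1+O(\rho)$ and ${\bf e}_4+O(\rho)$.
The other two lie within $O(\rho)$ of the span of ${\bf e}_2$ and ${\bf e}_3$.
At the EP, $M$ maps this span to multiples of ${\bf e}_1$, and $M^2{\bf e}_4=2{\bf e}_1$.
Evaluating $T_{23}$ and $(T^2)_{14}$, we find
\begin{equation}
T_{23}=O(\rho),\qquad|T_{12}T_{24}+T_{13}T_{34}|=2+O(\rho).
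\label{eq:two}
\end{equation}

The matrix $B=U^{-1}TU$ is bidiagonal.
The elements $(2,3)$ and $(3,4)$ of $TU=UB$ give $B_{23}=T_{23}+(z_2-z_3)U_{23}$ and $B_{34}=T_{34}+(z_3-z_4)U_{34}$.
The elements $(1,3)$ and $(2,4)$ then read
\begin{align}
U_{23}\,[T_{12}-(z_2-z_3)U_{12}]&=-T_{13}+U_{12}T_{23}+(z_3-z_1)U_{13},\\
U_{23}\,[T_{34}+(z_3-z_4)U_{34}]&=T_{24}+T_{23}U_{34}+(z_2-z_4)U_{24}.
\end{align}
Eliminating $U_{23}$ by cross multiplication, we obtain $T_{12}T_{24}+T_{13}T_{34}=O(\rho\kappa+\rho^2\kappa^2)$.
With (\ref{eq:two}), this shows that $\rho\kappa$ is bounded below by a positive constant.

\section{Summary and Discussion}

We have extended the representation of \cite{HKHP} to EPs of arbitrary Jordan structure.
The chains are shuffled, and a prescribed set of couplings is added between them.
The basis stays bounded in a full neighborhood of the EP and is continuous along each analytic path.
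The numbers (\ref{eq:main}) of parameters and couplings cannot be reduced.
The bound $K$ was obtained by compactness, and we have not estimated its size.

For the Liouvillian EP with blocks $2N-1,2N-3,\dots,1$ \cite{Shiralieva}, Eq.~(\ref{eq:main}) gives $\gamma=2N(N^2-1)/3$, whereas the Schur form has $N^2(N^2-1)/2$ positions for couplings.
This number suffices for any sufficiently weak quantum jumps.

Results I and II concern all perturbations of the EP, and a special family may need fewer couplings.
Reality alone does not help, however.
If $M_0$ is real with real eigenvalues, the family (\ref{eq:test}) can be taken real.
The lower bounds then hold even if only real matrices, such as ${\cal PT}$-symmetric operators in a suitable basis, are to be represented.

\appendix

\section{Generalization to Operators with a Symmetry}

Let $\mathcal G$ be a connected complex reductive matrix group, for example a special orthogonal or a symplectic group, and let $\gl$ be its Lie algebra.
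We now require that $M$ and $M_0$ belong to $\gl$, and that $S$ belongs to a fixed compact subset of $\mathcal G$.
Let $\nu$ be the largest dimension of a solvable subalgebra of $\gl$ that commutes with $M_0$.
We show that the least dimension of an algebraic set in $\gl$ giving a non-divergent representation is again $\nu$.

We use the following standard facts \cite{Borel,Knapp}.
Every solvable subalgebra lies in a Borel subalgebra $\bb$, and all Borel subalgebras are conjugate under a maximal compact subgroup $\mathcal K$.
Elements near $I$ factor holomorphically as $UL$, with $U$ in the Borel subgroup $\mathcal B$ and $L$ in the opposite unipotent subgroup.
The Borel subalgebra $L^{-1}\bb L$ determines $L$.
An element of $\bb$ whose Cartan part is annihilated by no root lies in only finitely many Borel subalgebras.

For the upper bound, consider the compact set of those $T\in\bb$ that are conjugate to $M_0$ under $\mathcal K$.
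A complement $W_T$ of $[T,\bb]$ in $\bb$ has the dimension of the centralizer of $T$ in $\bb$, which is at most $\nu$.
As in (\ref{eq:Phi}), every element of $\bb$ near $T$ is carried into $T+W_T$ by an element of $\mathcal B$ near $I$.
Finitely many such neighborhoods cover the compact set.
Every $M$ close to $M_0$ is conjugate under $\mathcal K$ to an element of $\bb$ close to that set.
Hence a finite union of the spaces $T+W_T$ suffices.

For the lower bound, take a solvable subalgebra of dimension $\nu$ that commutes with $M_0$.
It contains $M_0$, by maximality.
Choose $\bb$ containing it and put $J=M_0$, so that $\dim Z=\nu$.
In subsection 5.1, replace the matrix units by a basis of the Cartan subalgebra followed by the positive root vectors in order of nondecreasing height.
Then (\ref{eq:triang}) holds for $h\in\mathcal B$, and all the Cartan elements are kept.
On the Cartan part of $T(\eps)$, each root is a constant plus a nontrivial combination of distinct positive powers of $\eps$.
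It is therefore nonzero for small $\eps$.

In (\ref{eq:Phi}) and (\ref{eq:A}), replace $I+Y$ by a smooth locally closed algebraic subvariety of $\mathcal B$ through $I$ with tangent space $Y$.
In subsection 5.2 write $g=he^y$, with $h$ in the centralizer of $J$ in $\mathcal B$ and $y\in Y$.
Equation (\ref{eq:expand}) is unchanged, and so is (\ref{eq:scales}).
Subsection 5.3 then applies with Borel subalgebras in place of flags, and it gives $\dim\Sigma\ge\nu$.

\section{Power-law Divergence of Sparser Representations}

Let $\gamma\ge1$, and consider the pairs $(M,u)$ with $M\ne M_0$ and $u>0$ for which no $S$ with $\kappa(S)\le1/u$ reduces $M$ to fewer than $\gamma$ couplings.
By the Tarski--Seidenberg theorem they form a semialgebraic set.
By subsection 5.4 its closure contains $(M_0,0)$.

The curve selection lemma \cite[Prop.~8.1.13]{BCR} states that any point in the closure of a semialgebraic set is the origin of a real analytic curve that lies in the set for small positive values of its parameter.
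Let $(M(\tau),u(\tau))$ be such a curve.
Then $u(\tau)=O(\tau)$, and $\|M(\tau)-M_0\|$ is of exact order $\tau^q$ for some integer $q\ge1$.
Hence there is a $c>0$ such that, for small $\tau>0$, every $S$ that reduces $M(\tau)$ to fewer than $\gamma$ couplings satisfies
\begin{equation}
\kappa(S)\ge c\,\|M(\tau)-M_0\|^{-1/q}.
\end{equation}
Along the same path, subsection 4.2 gives a representation with at most $\gamma$ couplings that is continuous through the EP.

\begin{thebibliography}{99}

\bibitem{Kato}
T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).

\bibitem{HKHP}
K. Hashimoto, K. Kanki, H. Hayakawa, and T. Petrosky, Prog. Theor. Exp. Phys. {\bf 2015}, 023A02 (2015).

\bibitem{Kanki}
K. Kanki, S. Garmon, S. Tanaka, and T. Petrosky, J. Math. Phys. {\bf 58}, 092101 (2017), arXiv:1702.03649.

\bibitem{Bid}
S. Bid and H. Schomerus, \emph{Uniform response theory of non-Hermitian systems: Non-Hermitian physics beyond the exceptional point}, arXiv:2412.11932.

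\bibitem{Starkov}
G. A. Starkov and S. Sayyad, \emph{Converting non-Hermitian degeneracies of any order: Hierarchies of exceptional points and degeneracy manifolds}, arXiv:2604.16139.

\bibitem{Shiralieva}
A. Shiralieva, G. A. Starkov, and B. Trauzettel, \emph{Multi-block exceptional points in open quantum systems}, arXiv:2509.11856.

\bibitem{Arnold}
V. I. Arnold, Russian Math. Surveys {\bf 26}(2), 29 (1971).

\bibitem{GS}
M. I. Garc\'ia-Planas and V. V. Sergeichuk, \emph{Simplest miniversal deformations of matrices, matrix pencils, and contragredient matrix pencils}, arXiv:0710.0946.

\bibitem{KS}
L. Klimenko and V. V. Sergeichuk, \emph{Block triangular miniversal deformations of matrices and matrix pencils}, arXiv:1004.3601.

\bibitem{CFP}
A. Compta, J. Ferrer, and F. Puerta, Linear Algebra Appl. {\bf 361}, 181 (2003).

\bibitem{Spaltenstein}
N. Spaltenstein, Indag. Math. {\bf 38}, 452 (1976).

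\bibitem{Fresse}
L. Fresse, \emph{Betti numbers of Springer fibers in type A}, arXiv:0706.3656.

\bibitem{Bergman}
G. M. Bergman, Trans. Amer. Math. Soc. {\bf 157}, 459 (1971).

\bibitem{Gantmacher}
F. R. Gantmacher, \emph{The Theory of Matrices}, Vol.~1, Ch.~VIII (Chelsea, New York, 1959).

\bibitem{MNO}
A. Minenkova, E. Nitch-Griffin, and V. Olshevsky, \emph{Gohberg-Kaashoek numbers and forward stability of the Schur canonical form}, arXiv:2110.15334.

\bibitem{Opitz}
G. Opitz, Z. Angew. Math. Mech. {\bf 44}, T52 (1964).

\bibitem{Davis}
C. Davis, Linear Algebra Appl. {\bf 6}, 193 (1973).

\bibitem{Shafarevich}
I. R. Shafarevich, \emph{Basic Algebraic Geometry 1}, 2nd ed. (Springer, Berlin, 1994).

\bibitem{Borel}
A. Borel, \emph{Linear Algebraic Groups}, 2nd ed. (Springer, New York, 1991).

\bibitem{Knapp}
A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed. (Birkh\"auser, Boston, 2002).

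\bibitem{BCR}
J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, Berlin, 1998).

\end{thebibliography}

\end{document}
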